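# A short proof of the Chen–Stiénon–Xu theorem on homotopy Leibniz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Stiénon and Xu proved that the Atiyah cocycle of a Lie pair $(L,A)$ and its covariant derivatives are the brackets of a Leibniz$_\infty$ algebra. We give a short, self-contained proof, with the same brackets and including modules and coefficients. The recursion defining the brackets says that a certain $L$-connection on a tensor module has no mixed curvature. The Bianchi identity then makes this connection flat along $A$, and flatness gives all the Leibniz$_\infty$ identities at once.

## 1. The theorem

Let $L$ be a real or complex Lie algebroid over $M$, let $A\subset L$ be a Lie subalgebroid over $M$, and let $q:L\to B=L/A$ be the projection. We identify bundles with their modules of sections and take tensor products over $\mathcal O=C^\infty(M)$. The letters $l$, $a$, $b$ denote sections of $L$, $A$, $B$.

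An *$A$-module* is a vector bundle with a flat $A$-connection. An example is $B$, with $\nabla_a(ql)=q[a,l]$. Put $\Omega=\wedge^\bullet A^*$. A flat $A$-connection $\nabla$ on any $\mathcal O$-module $X$ gives the Chevalley–Eilenberg differential on $\Omega\otimes X$:
$$\partial(\xi\otimes x)=d\xi\otimes x+(-1)^{|\xi|}\,\xi\wedge\nabla x,\qquad \partial^2=0 .$$

Fix an $A$-module $E$. Fix also a *commutative $A$-algebra* $C$, that is, a commutative associative $\mathcal O$-algebra with a flat $A$-connection acting by derivations. It need not be unital or of finite rank. The case without coefficients is $C=\mathcal O$.

Choose a splitting $b\mapsto\tilde b$ of $q$, with associated projection $p:L\to A$, and put $\Delta_ba=p[\tilde b,a]$. Choose any $L$-connections $\nabla$ on $B$ and $E$ extending the $A$-actions. Extend them to tensor products by the Leibniz rule, and write $R^\nabla(l,l')=[\nabla_l,\nabla_{l'}]-\nabla_{[l,l']}$ for the curvature.

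For $n\ge2$ define $R_n(a):B^{\otimes(n-1)}\otimes E\to E$ by
$$
\begin{aligned}
R_2(a)(b\otimes e)&=R^\nabla(a,\tilde b)\,e,\\
R_{n+1}(a)(b\otimes x)&=[R_n(a),\nabla_{\tilde b}]\,x+R_n(\Delta_ba)\,x .
\end{aligned}\tag{1}
$$
Thus $R_2$ is the Atiyah cocycle and $R_{n+1}$ is minus the covariant derivative of $R_n$. In particular, these maps are $\mathcal O$-linear in every argument.

Put $V=\Omega\otimes B\otimes C$ and $W=\Omega\otimes E\otimes C$, graded by form degree. Define $\lambda_n:V^{n-1}\times W\to W$ by $\lambda_1=\partial$ and, for $n\geq 2$ and $v_i=\xi_i\otimes x_i\otimes c_i$, by
$$
\lambda_n(v_1,\dots,v_n)=(-1)^{|\xi_1|+\dots+|\xi_n|}\,\xi_1\wedge\dots\wedge\xi_n\wedge R_n(\cdot)(x_1\otimes\dots\otimes x_n)\otimes c_1\cdots c_n. \tag{2}
$$
We use the same symbols $R_n$ and $\lambda_n$ when $E$ is replaced by $B$; the last argument shows which is meant. These are exactly the maps of [CSX], where they are called $R_n,\lambda_n$ for $B$ and $S_n,\mu_n$ for $E$.

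For a set of indices $I$, let $v_I$ be the list of the $v_i$, $i\in I$, in increasing order, and let $|v_I|$ be its total degree. Let $\epsilon(I,J)$ be the Koszul sign of reordering $v_{I\sqcup J}$ as $(v_I,v_J)$.

**Theorem** ([CSX, Theorem C]).

**(a)** *For all $n\geq1$ and all homogeneous $v_1,\dots,v_{n-1}\in V$ and $v_n\in W$,*
$$
\sum_{k=1}^n\ \sum_{I\sqcup J=\{1,\dots,k-1\}}\epsilon(I,J)\,(-1)^{|v_I|}\,
\lambda_{n-|J|}\big(v_I,\lambda_{|J|+1}(v_J,v_k),v_{k+1},\dots,v_n\big)=0. \tag{3}
$$
*For $E=B$ this says, by definition, that $V[-1]$ is a Leibniz$_\infty$ algebra. For general $E$ it says that $W[-1]$ is a Leibniz$_\infty$ module over $V[-1]$.*

**(b)** *The operation $[v,w]=(-1)^{|v|}\lambda_2(v,w)$ makes $H^{\bullet-1}(A,B\otimes C)$ a graded Lie algebra and $H^{\bullet-1}(A,E\otimes C)$ a module over it.*

## 2. Earlier work and what is new

The theorem extends Kapranov's result for Kähler manifolds [K]. I know of two proofs.

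- **Chen, Stiénon and Xu** [CSX] compute the commutator of $\partial$ with the covariant derivative on tensor-valued forms; this computation is only sketched. They then prove, by induction, a quadratic shuffle formula for $\partial R_n$, and substitute it into a signed expansion of (3). Modules and coefficients are treated *mutatis mutandis*.
- **Chen, Liu and Xiang** [CLX] prove a more general theorem, for a dg derivation of a commutative dg algebra, and also prove independence of the choices. Their recursion takes place on graded arguments. To specialize it to Lie pairs, one must also construct a derivation from the splitting, check that it commutes with the differentials, and identify the resulting cocycle.

There are also symmetric ($L_\infty$) versions based on Poincaré–Birkhoff–Witt isomorphisms: [Ba] for Kähler manifolds, [LSX] for Lie pairs and [BSSX] for dg Lie algebroids. For a general Lie pair their brackets differ from (2), so they establish a different statement.

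**What is new here is the proof.** We write down one connection, formula (5), and show that it is flat along $A$. This replaces the commutator formula and the induction on quadratic shuffle identities. No composite of two shuffle sums is ever rearranged, and we do not even need to know beforehand that $R_2$ is a cocycle.

The flatness argument involves no differential forms and no Koszul signs. No enveloping algebra, PBW theorem or coalgebra theory is used. One argument covers algebras, modules and coefficients. Its only inputs are the Bianchi identities and the fact that the differential of a flat connection squares to zero.

Two ingredients have precedents. Operators of the form "covariant derivative plus multiplication" occur for pre-Lie algebras in [OG] and [Ba]. They also occur on the tensor algebra of $L/A$, when the Atiyah class vanishes, in Calaque's work [Ca, §4.2], which follows Grinberg. Up to sign, our connection is Calaque's operator with a correction term $K$ that removes the vanishing hypothesis. Using the Bianchi identity to show inductively that a curvature vanishes is familiar from Fedosov's construction [F].

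## 3. A flat connection on words

Let
$$T=\bigoplus_{n\ge1}T_n,\qquad T_n=B^{\otimes(n-1)}\otimes E.$$
We write pure tensors as words $x_1\cdots x_n$, whose last letter lies in $E$. Define $\mathcal O$-linear operators on $T$ by $m_b\,x=bx$ and
$$
K_a(x_1\cdots x_n)=\sum_{k=2}^n\ \sum_{\substack{I\sqcup J=\{1,\dots,k-1\}\\ J\ne\emptyset}}
x_I\;R_{|J|+1}(a)(x_Jx_k)\;x_{k+1}\cdots x_n. \tag{4}
$$
In words, $K_a$ selects at least two letters, applies $R(a)$ to them, and puts the result in the place of the last selected letter. Note that $K_a=0$ on $T_1$.

Define an $L$-connection on $T$ by
$$
\boxed{\,D_l=\nabla_l+K_{pl}-m_{ql}\,}\tag{5}
$$
so that $D_a=\nabla_a+K_a$ and $D_{\tilde b}=\nabla_{\tilde b}-m_b$. Let $F(l,l')=[D_l,D_{l'}]-D_{[l,l']}$ be its curvature.

**Lemma 1.** $F(a,\tilde b)=0$.

*Proof.* Sort the terms of $K_a(bx)$ according to what happens to the first letter $b$.

- *It is not selected.* These terms give $b\,K_ax$.
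- *It is selected with exactly one other letter.* These terms apply $R^\nabla(a,\tilde b)$ to each letter of $x$ in turn. Their sum is $R^\nabla(a,\tilde b)x$.
- *It is selected with $r\geq2$ other letters.* By (1), these are the terms of $K_ax$ with $R_r(a)$ replaced by $[R_r(a),\nabla_{\tilde b}]+R_r(\Delta_ba)$. Their sum is $[K_a,\nabla_{\tilde b}]x+K_{\Delta_ba}x$. Indeed, $\nabla_{\tilde b}$ acts letter by letter, so its action on unselected letters cancels in $[K_a,\nabla_{\tilde b}]$.

Hence
$$[K_a,m_b]=R^\nabla(a,\tilde b)+[K_a,\nabla_{\tilde b}]+K_{\Delta_ba}.$$
Since also $[\nabla_a,m_b]=m_{\nabla_ab}$, we obtain
$$
\begin{aligned}
[D_a,D_{\tilde b}]
&=[\nabla_a,\nabla_{\tilde b}]+[K_a,\nabla_{\tilde b}]-[K_a,m_b]-[\nabla_a,m_b]\\
&=[\nabla_a,\nabla_{\tilde b}]-R^\nabla(a,\tilde b)-K_{\Delta_ba}-m_{\nabla_ab}\\
&=\nabla_{[a,\tilde b]}+K_{p[a,\tilde b]}-m_{q[a,\tilde b]}
\;=\;D_{[a,\tilde b]}.\qquad\blacksquare
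\end{aligned}
$$

**Lemma 2.** $F(a,a')=0$.

*Proof.* The Jacobi identities for operators and for $L$ give the Bianchi identity
$$\sum_{\rm cyclic}[D_{l_1},F(l_2,l_3)]=\sum_{\rm cyclic}F([l_1,l_2],l_3).$$
Take $(l_1,l_2,l_3)=(\tilde b,a,a')$. By Lemma 1, what remains is
$$[D_{\tilde b},F(a,a')]=F(\Delta_ba,a')+F(a,\Delta_ba').$$
Therefore the subspace
$$N=\{x\in T: F(a,a')x=0\text{ for all }a,a'\}$$
is stable under every $D_{\tilde b}$. It contains $T_1=E$, because there $D_a$ is the given flat $A$-connection. If it contains $T_n$, then for $x\in T_n$ it contains
$$bx=\nabla_{\tilde b}x-D_{\tilde b}x,$$
so it contains $T_{n+1}$. Thus $N=T$. $\blacksquare$

## 4. Proof of part (a)

By Lemma 2, $a\mapsto\nabla_a+K_a$ is a flat $A$-connection on $T$. Its tensor product with the flat connection on $C$ is flat. The corresponding differential $Q$ on $\Omega\otimes T\otimes C$ therefore satisfies $Q^2=0$. Explicitly,
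$$
Q(\xi\otimes x\otimes c)=\partial(\xi\otimes x\otimes c)+(-1)^{|\xi|}\,\xi\wedge K_{(\cdot)}x\otimes c. \tag{6}
$$

For $v_i=\xi_i\otimes x_i\otimes c_i$, put
$$v_1\cdots v_n=(\xi_1\wedge\dots\wedge\xi_n)\otimes(x_1\cdots x_n)\otimes(c_1\cdots c_n),$$
and extend this product multilinearly. Then (6) reads
$$
Q(v_1\cdots v_n)=\sum_{k=1}^n\ \sum_{I\sqcup J=\{1,\dots,k-1\}}\epsilon(I,J)\,(-1)^{|v_I|}\;
v_I\;\lambda_{|J|+1}(v_J,v_k)\;v_{k+1}\cdots v_n. \tag{7}
$$
Indeed, the terms with $J=\emptyset$ sum to $\partial(v_1\cdots v_n)$ by the Leibniz rule. The other terms match those of (4) one by one. Their coefficients in $C$ agree by commutativity. Their signs agree because, for the $1$-form $\theta$ contributed by $R(\cdot)$,
$$
\epsilon(I,J)(-1)^{|\xi_I|+|\xi_J|+|\xi_k|}\;\xi_I\,\xi_J\,\xi_k\,\theta\,\xi_{k+1}\cdots\xi_n
=(-1)^{|\xi_1|+\dots+|\xi_n|}\;\xi_1\cdots\xi_n\,\theta
\quad\text{in }\Omega .
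$$

Let $\pi$ be the projection onto $\Omega\otimes T_1\otimes C=W$. The only term of word length one in (7) has $k=n$ and $I=\emptyset$, so
$$\pi Q(v_1\cdots v_n)=\lambda_n(v_1,\dots,v_n).$$
Now apply $\pi Q$ to (7). The left side vanishes because $Q^2=0$, and the right side becomes the sum in (3). $\blacksquare$

## 5. Proof of part (b)

Identity (3) for $n=2$ shows that $\lambda_2$ descends to cohomology. For $n=3$ and cocycles $u,v\in V$, $w\in W$, it says
$$
\lambda_2(\lambda_2(u,v),w)+(-1)^{|u|}\lambda_2(u,\lambda_2(v,w))+(-1)^{|u||v|+|v|}\lambda_2(v,\lambda_2(u,w))=-\partial\lambda_3(u,v,w).
$$
Multiplying by $(-1)^{|v|}$ gives, in cohomology,
$$[[u,v],w]=[u,[v,w]]-(-1)^{(|u|+1)(|v|+1)}[v,[u,w]].$$
This is the module identity for the shifted grading. For $E=B$ it is the Jacobi identity.

It remains to prove skew-symmetry. The torsion
$$\tau(l,l')=(d^\nabla q)(l,l')=\nabla_l\,ql'-\nabla_{l'}\,ql-q[l,l']$$
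vanishes when either argument lies in $A$, so it descends to a map $\beta:B\otimes B\to B$. The first Bianchi identity $d^\nabla\tau=R^\nabla\wedge q$, evaluated on $(a,\tilde b,\tilde b')$, reads
$$
[\nabla_a,\beta](bb')=R_2(a)(bb')-R_2(a)(b'b). \tag{8}
$$
Let $\beta$ act on the middle factor of $\Omega\otimes B^{\otimes2}\otimes C$. By (2) and (8),
$$\lambda_2(u,v)-(-1)^{|u||v|}\lambda_2(v,u)=\partial\big(\beta(uv)\big)-\beta\big(\partial(uv)\big).$$
For cocycles $u,v$ the right side is exact. Hence $[u,v]=-(-1)^{(|u|+1)(|v|+1)}[v,u]$ in cohomology. This completes the proof of the theorem. $\blacksquare$

## 6. Two complements

The same module gives the derived-category statement of [CSX].

**Corollary** ([CSX, Theorem B]). *In the bounded below derived category of $U(A)$-modules, the Atiyah classes make $B[-1]$ a Lie algebra object and $E[-1]$ a module over it.*

*Proof.* Filter the $A$-module $(T,D|_A)$ by word length. The extension $T_{\le2}$ of $T_2$ by $T_1$ has cocycle $R_2$, so its class is the Atiyah class $\alpha_E:B\otimes E\to E[1]$. By (4), the extension $T_{\le3}/T_1$ of $T_3$ by $T_2$ has cocycle
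$$bb'e\longmapsto R_2(\cdot)(bb')\,e+b\,R_2(\cdot)(b'e)+b'\,R_2(\cdot)(be).$$
The Yoneda product of the two successive extensions in a three-step filtration is zero. Hence, with $\sigma$ the flip of $B\otimes B$,
$$\alpha_E\circ\big(\alpha_B\otimes1+1\otimes\alpha_E+(1\otimes\alpha_E)(\sigma\otimes1)\big)=0.$$
Moreover, $\alpha_B\circ\sigma=\alpha_B$ by (8). Shifting $B$ and $E$ by $[-1]$ replaces $\sigma$ by minus the braiding, and changes the sign of $1\otimes\alpha_E$ relative to $\alpha_B\otimes1$. The two identities then become the module identity (the Jacobi identity when $E=B$) and skew-symmetry. $\blacksquare$

**Example.** Take $L=\mathfrak{sl}_2$ with its standard basis $e,h,f$, and $A=\langle h,e\rangle$. Identify $B$ with $\langle f\rangle$. Let $E=\langle w\rangle$ have weight $\mu$, and set $\nabla_f=0$. Then
$$R_2(e)(ff)=2f,\qquad R_2(e)(fw)=-\mu w,$$
while $R_2(h)$ and all higher $R_n$ vanish. Formula (5) gives
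$$
D_f(f^nw)=-f^{n+1}w,\qquad D_h(f^nw)=(\mu-2n)f^nw,\qquad D_e(f^nw)=n(n-1-\mu)f^{n-1}w.
$$
So in this case $(T,D)$ is the Verma module of highest weight $\mu$.
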